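# Relational Parametricity Implies Type Erasure

Claude

*Autonomous unpublished manuscript*

## Introduction

In this text we prove that, in models of System F, Reynolds's notion of parametricity implies Strachey's. For Strachey [Str67], a polymorphic function is parametric if it runs one algorithm at all types. For Reynolds [Rey83], it is parametric if it preserves relations.

The two notions are often used side by side. The parametric quantifiers of ParamDTT [NVD17] are motivated by the first, while their model in bridge/path cubical sets [Nuy17] formalizes the second. Other dependent type theories take the first literally, and erase such arguments before comparing terms [BB08, MS08].

Whether preservation of relations justifies erasure is an old question, already for System F. Abadi, Cardelli and Curien [ACC93] conjectured that parametricity identifies any two terms that have the same type and the same erasure; see also [PA93, dL07]. We prove the semantic form of this conjecture, together with a converse. We write $|M|$ for the untyped term obtained by erasing all types from $M$.

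**Theorem A.** *Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$ in System F. Then $M$ and $N$ are equal in every relationally parametric model if and only if $|M|=_{\beta\eta}|N|$.*

Models are defined in Section 1.3. They include every environment model that satisfies identity extension with respect to all relations, and also with respect to a smaller class of relations having four closure properties. The free variables of $M$ and $N$ range over arbitrary elements, about which we know only that they preserve relations. This allows us to conclude that all elements, definable or not, are parametric in Strachey's sense.

**Theorem B.** *Every relationally parametric model can be presented by partial equivalence relations on an extensional untyped λ-calculus. In this presentation a term is realized by its erasure, and a realizer of a polymorphic element realizes all of its instances. If there are infinitely many type constants, then $\forall$ is interpreted by intersection.*

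The closest earlier result is due to Jaber and Tzevelekos [JT18]. Using trace semantics, they prove an operational version of the conjecture, in which the relations are between terms of System F. Individual instances were verified in [ACC93], among them Axiom (C) of [LMS93]. We know of no earlier proof for arbitrary parametric models. Our argument uses Girard's method of candidates [GLT89] and Mitchell's retyping functions [Mit88]. The new ingredient is an asymmetric logical relation between types of different shapes.

The conjecture in [ACC93] asks for a derivation in the formal system $\mathcal R$, and one can ask the same for the logic of [PA93]. We do **not** prove derivability in either system. Nor do we treat the bridge/path model itself. Section 4.3 discusses these limits.

In Chapter 1, we fix the syntax, analyse η-expansion and define parametric models.

In Chapter 2, we construct the asymmetric logical relation. We show that it agrees with Reynolds's relation when both types have the same shape.

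In Chapter 3, we prove that terms with equal erasures are equal in every parametric model, for both the impredicative and the predicative calculus.

In Chapter 4, we prove Theorem B and the converse half of Theorem A.

# Chapter 1. System F and its parametric models

In this chapter, we set up the calculus and its models. We also show that the η-expansions in a term can be factored out as separate functions.

## 1.1. Syntax and erasure

Types and terms are given by

$$A ::= X \mid A\to A \mid \forall X.A, \qquad M ::= x \mid \lambda x{:}A.M \mid M\,M \mid \Lambda X.M \mid M\,A,$$

with the usual typing rules. Contexts list only term variables, and the rule for $\Lambda X$ requires that $X$ is not free in the context. Bound variables are always chosen distinct and fresh. The **erasure** is defined by

$$|x|=x,\qquad |\lambda x{:}A.M|=\lambda x.|M|,\qquad |M\,N|=|M|\,|N|,\qquad |\Lambda X.M|=|M\,A|=|M|.$$

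On typed terms, β-reduction contracts both kinds of redex. A typed β-step erases to an untyped β-step or to an equality. We use two classical facts: every typed term has a β-normal form of the same type [GLT89], and untyped βη-reduction is confluent [Bar84].

A β-normal typed term has the form $\pi.\,x\,E$, where $\pi$ is a string of binders $\lambda y{:}B$ and $\Lambda X$, and $E$ is a list of types and β-normal terms. Hence its erasure is β-normal.

**Lemma 1.1.** *Let $m=\lambda y_1\ldots y_k.\,x\,m_1\cdots m_r$ be a β-normal untyped term, and let $m\twoheadrightarrow_{\beta\eta}t$. Then the reduction consists of η-steps, and $t$ is β-normal with the same free variables as $m$. Moreover, for some $j\le\min(k,r)$,*

$$t=\lambda y_1\ldots y_{k-j}.\,x\,t_1\cdots t_{r-j},$$

*where $m_i\twoheadrightarrow_\eta t_i$ for $i\le r-j$, and $m_{r-j+i}\twoheadrightarrow_\eta y_{k-j+i}$ for $1\le i\le j$.*

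*Proof.* An η-redex of $m$ either lies inside some $m_i$, or is the subterm $\lambda y_k.\,x\,m_1\cdots m_r$ with $m_r=y_k$. In the second case, contraction removes the last binder and the last argument. By induction on $m$, the contractum is β-normal, and η-steps never change the set of free variables. The claim follows by induction on the length of the reduction. ∎

## 1.2. Retypings

Typability in System F is not preserved by η-reduction of erasures. The following notion, from [Mit88], accounts for the difference.

**Definition 1.2.** A **retyping** is a β-normal term $w:A\vdash K:B$ such that $|K|\twoheadrightarrow_\eta w$. It may have free type variables.

**Lemma 1.3.** *Let $\Gamma\vdash M:A$ be β-normal, with $|M|\twoheadrightarrow_\eta x\,t_1\cdots t_n$. Then there are type variables $\vec X$ not free in $\Gamma$ or $A$, a term*

$$\Gamma\vdash H=x\,\vec C_1\,M_1\cdots\vec C_n\,M_n:B$$

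*with $M_i$ β-normal and $|M_i|\twoheadrightarrow_\eta t_i$, and a retyping $v:\forall\vec X.B\vdash K:A$, such that*

$$M=_\beta K[\Lambda\vec X.H/v].$$

*Together, $H$ and $K$ contain as many λ's as $M$.*

*Proof.* Write $M=\pi.\,x\,E$, where $\pi$ binds the type variables $\vec X$ and the term variables $y_1,\ldots,y_k$. By Lemma 1.1, the terms in $E$ are $M_1,\ldots,M_{n+k}$, with $|M_i|\twoheadrightarrow_\eta t_i$ for $i\le n$ and $|M_{n+i}|\twoheadrightarrow_\eta y_i$ for $1\le i\le k$. Since free variables are preserved, no $y_i$ equals $x$ or is free in $M_1,\ldots,M_n$, and $y_i$ is the only free term variable of $M_{n+i}$.

Split $E=E_1E_2$ directly after $M_n$, with $E_1$ empty if $n=0$. Then $H=x\,E_1$ has some type $B$ in context $\Gamma$. Put $K=\pi.\,v\,\vec X\,E_2$. This is a β-normal term of type $A$ whose only free term variable is $v$. Its erasure η-reduces to $\lambda\vec y.\,v\,\vec y$ and hence to $v$. The remaining claims are immediate. ∎

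**Corollary 1.4.** *Every retyping $w:A\vdash K:B$ has one of the following forms.*

1. *$K=w\,\vec C$.*
2. *$K=\Lambda X.K'$, where $K'$ is a retyping and $X$ is not free in $A$.*
3. *$K=\lambda y{:}B_1.K_0$ and $B=B_1\to B_2$, where*
$$K_0=_\beta K_2[\Lambda\vec X.\,w\,\vec C\,K_1/v].$$
*Here $\vec X$ is not free in $A$ or $B$, the term $w\,\vec C$ has a type $A_1\to A_2$, and*
$$y:B_1\vdash K_1:A_1,\qquad v:\forall\vec X.A_2\vdash K_2:B_2$$
*are retypings with fewer λ's than $K$.*

*Proof.* By Lemma 1.1, $|K|=\lambda y_1\ldots y_k.\,w\,m_1\cdots m_k$ with $m_i\twoheadrightarrow_\eta y_i$. If $K$ does not start with a binder, then $k=0$ and we are in case 1. If it starts with $\Lambda$, we are in case 2. Otherwise $|K_0|\twoheadrightarrow_\eta w\,y$, and we apply Lemma 1.3 to $K_0$. ∎

## 1.3. Models

Fix a non-empty set of **type constants**, of any cardinality. A type is **closed** if it is built from constants and bound variables. In judgements, we regard constants as type variables that are never bound. A **type environment** $\theta$ assigns a closed type to every type variable, and $A\theta$ is the result of substitution.

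**Definition 1.5.** A **model** consists of:

- a set $D(C)$, possibly empty, for every closed type $C$;
- application maps $D(C\to C')\times D(C)\to D(C')$, written $d\cdot e$;
- instantiation maps $D(\forall X.A)\to D(A[C/X])$ for closed $\forall X.A$ and $C$, written $d\cdot C$;
- an element $[\![M]\!]_\theta\gamma\in D(A\theta)$ for every $\Gamma\vdash M:A$, every $\theta$, and every $\gamma$ with $\gamma(x)\in D(\Gamma(x)\theta)$ for all $x$.

We require that $[\![M]\!]$ is invariant under β-conversion, that it does not depend on variables which are free neither in $M$ nor in the types of its free variables, and that

$$\begin{aligned}
[\![x]\!]_\theta\gamma&=\gamma(x),\\
[\![M\,N]\!]_\theta\gamma&=[\![M]\!]_\theta\gamma\cdot[\![N]\!]_\theta\gamma, &
[\![\lambda x{:}A.M]\!]_\theta\gamma\cdot d&=[\![M]\!]_\theta(\gamma[x\mapsto d]),\\
[\![M\,A]\!]_\theta\gamma&=[\![M]\!]_\theta\gamma\cdot A\theta, &
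[\![\Lambda X.M]\!]_\theta\gamma\cdot C&=[\![M]\!]_{\theta[X\mapsto C]}\gamma.
\end{aligned}$$

An environment model [BMM90] gives a model in this sense: take one constant for each semantic type.

A retyping $w:A\vdash K:B$ induces a **retyping map** $K_\theta:D(A\theta)\to D(B\theta)$, sending $d$ to $[\![K]\!]_\theta[w\mapsto d]$. Since $K[M/w]=_\beta(\lambda w{:}A.K)\,M$, we have

$$[\![K[M/w]]\!]_\theta\gamma=K_\theta([\![M]\!]_\theta\gamma).\tag{1.1}$$

For relations $R$ and $R'$, we write $R\to R'$ for the set of pairs $(f,g)$ such that $(f\cdot d,\,g\cdot e)\in R'$ whenever $(d,e)\in R$.

**Definition 1.6.** A **class of admissible relations** assigns to all closed types $C,C'$ a set $\mathrm{Rel}(C,C')$ of subsets of $D(C)\times D(C')$, such that:

- **(R1)** Equality on $D(C)$ is admissible. If $R$ and $R'$ are admissible, so is $R\to R'$.
- **(R2)** $\mathrm{Rel}(C,C')$ has a greatest element $\top$ and is closed under intersections of non-empty families.
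- **(R3)** The inverse image of an admissible relation along an instantiation map, in either coordinate, is admissible.
- **(R4)** Applying a retyping map to either coordinate of a pair in $\top$ gives a pair in $\top$.

The class of all relations trivially has these properties. If it is the chosen class, we call the model **full**.

A **relation environment** $\rho$ assigns to each $X$ two closed types $\theta(X),\theta'(X)$ and an admissible relation between them. Reynolds's relation $A[\rho]\subseteq D(A\theta)\times D(A\theta')$ is defined as follows. For a variable it is the assigned relation, and

$$\begin{aligned}
(A\to B)[\rho]&=A[\rho]\to B[\rho],\\
(\forall X.A)[\rho]&=\{(d,e)\mid (d\cdot C,\,e\cdot C')\in A[\rho,X\mapsto R]\ \text{ for all } C,C' \text{ and } R\in\mathrm{Rel}(C,C')\}.
\end{aligned}$$

Let $\mathrm{eq}_\theta$ assign to each $X$ the equality on $D(\theta(X))$.

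**Definition 1.7.** A **parametric model** is a model with a class of admissible relations that satisfies **identity extension**: for all $A$ and $\theta$, the relation $A[\mathrm{eq}_\theta]$ is the equality on $D(A\theta)$.

The following facts are standard [Rey83]. We need them only in Chapter 4.

**Lemma 1.8.** *In a model with a class of admissible relations:*

1. *$A[\rho]$ is admissible, and $(A[B/X])[\rho]=A[\rho,X\mapsto B[\rho]]$.*
2. *If $\Gamma\vdash M:A$ and $(\gamma(x),\gamma'(x))\in\Gamma(x)[\rho]$ for all $x$, then $([\![M]\!]_\theta\gamma,[\![M]\!]_{\theta'}\gamma')\in A[\rho]$.*
3. *If the model is parametric, then elements of a function type or a quantified type that agree on all arguments are equal.*

*Proof.* Part 1 is an induction on $A$, using (R1)–(R3). Part 2 is an induction on $M$, using part 1 for type application. For part 3, suppose that $d$ and $e$ agree on all arguments. Identity extension relates $d$ to itself. Hence it relates $d$ to $e$, and so $d=e$. ∎

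# Chapter 2. Relating types of different shapes

In this chapter, we fix a model with a class of admissible relations, and construct a logical relation between arbitrary pairs of types. We first explain the difficulty.

**Example 2.1.** Let $X$ occur with both variances in $T$, and let $f:\forall X.T\to Y$ be a variable. Suppose that $a:T[A/X]$ and $b:T[B/X]$ have the same erasure. To derive $f\,A\,a=f\,B\,b$ from parametricity of $f$, we want a relation between $A$ and $B$ under which $a$ and $b$ are related.

We could try to relate the values of terms with equal erasures. But $f$ may call $a$ and $b$ on any two functions that preserve this relation, and those need not be values of terms.

We could instead try to define a relation $R_{A,B}$ for all closed $A$ and $B$. Suppressing instantiation maps, we would want

$$R_{A\to A',\,B\to B'}=R_{A,B}\to R_{A',B'},\qquad R_{\forall X.A,\,B}=\bigcap_C R_{A[C/X],\,B},\qquad R_{A,\,\forall X.B}=\bigcap_C R_{A,\,B[C/X]}.$$

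These equations are neither well-founded nor monotone. Using Girard's method on both sides is circular too: a candidate on the left needs a relation to every candidate on the right, and vice versa.

We therefore break the symmetry. Quantifiers on the right will range over a set of syntactic codes, fixed in advance. Quantifiers on the left will range over families of relations indexed by these codes.

## 2.1. Codes

For every closed type $C$, take a new atomic type $\ulcorner C\urcorner$, called a **box**.

**Definition 2.2.** A **code** is a type built from boxes and bound variables. For a code $Q$, the closed type $Q^\circ$ is obtained by replacing each $\ulcorner C\urcorner$ with $C$. Boxes and codes of the form $Q_1\to Q_2$ are called **head codes**.

If $Q=\forall Y.Q_0$ and $S$ are codes, we write $Q\cdot S=Q_0[S/Y]$. For $e\in D(Q^\circ)$, we write $e\cdot S$ for $e\cdot S^\circ\in D((Q\cdot S)^\circ)$.

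A **spine** for $Q$ is a finite list $\vec S$ of codes such that $Q\cdot\vec S$ is defined and is a head code. A head code has only the empty spine. Every code has a spine, because instantiating with a box lowers the number of leading quantifiers by one.

A **code environment** $\kappa$ assigns a code to each type variable. It gives a code $A\kappa$ for each type $A$, and a type environment $\kappa^\circ$ with $(A\kappa)^\circ=A\kappa^\circ$.

## 2.2. Candidates

**Definition 2.3.** A **precandidate** $P$ consists of a closed type $P^\circ$, called its **carrier**, and a relation $P_Q\in\mathrm{Rel}(P^\circ,Q^\circ)$ for every head code $Q$. We extend it to all codes by

$$(d,e)\in P_Q\iff (d,\,e\cdot\vec S)\in P_{Q\cdot\vec S}\ \text{ for every spine } \vec S \text{ for } Q.$$

We say that $P$ is **stable** under a retyping $w:A\vdash K:B$ if, for all $\kappa$,

$$(d,e)\in P_{A\kappa}\implies(d,\,K_{\kappa^\circ}(e))\in P_{B\kappa}.$$

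A **candidate** is a precandidate that is stable under all retypings.

The candidates form a set. By (R2) and (R3), every $P_Q$ is admissible. For a code $Q$ that starts with a quantifier, splitting off the first entry of a spine gives

$$(d,e)\in P_Q\iff(d,\,e\cdot S)\in P_{Q\cdot S}\ \text{ for every code } S.\tag{2.1}$$

**Lemma 2.4.** *Every precandidate is stable under the retypings $w\,\vec C$. If it is stable under all retypings that start with λ, then it is a candidate.*

*Proof.* For $w\,\vec C$, apply (2.1) from left to right with the codes $\vec C\kappa$.

By Corollary 1.4, it remains to show that stability under $w:A\vdash K':B'$ implies stability under $K=\Lambda X.K'$. Let $(d,e)\in P_{A\kappa}$, let $S$ be a code, and put $\kappa'=\kappa[X\mapsto S]$. Since $A\kappa'=A\kappa$, we have

$$(d,\,K_{\kappa^\circ}(e)\cdot S)=(d,\,K'_{\kappa'^\circ}(e))\in P_{B'\kappa'}.$$

Now apply (2.1) from right to left. ∎

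We need three ways of constructing candidates.

**Lemma 2.5 (Atoms).** *For $R\in\mathrm{Rel}(C,C')$ there is a candidate $\widehat R$ with carrier $C$ such that $\widehat R_{\ulcorner C'\urcorner}=R$.*

*Proof.* Let $\widehat R$ be $\top$ at all other head codes. If $w:A\vdash K:B$ starts with λ, then $B\kappa$ is an arrow, so $\widehat R_{B\kappa}=\top$. As $\widehat R_{A\kappa}\subseteq\top$, stability under $K$ follows from (R4). Lemma 2.4 applies. ∎

**Lemma 2.6 (Arrows).** *For candidates $P$ and $P'$, there is a candidate $P\Rightarrow P'$ with carrier $P^\circ\to P'^\circ$, given by*

$$(P\Rightarrow P')_{Q_1\to Q_2}=P_{Q_1}\to P'_{Q_2},\qquad (P\Rightarrow P')_{\ulcorner C\urcorner}=\top.$$

*Proof.* This is a precandidate by (R1). By Lemma 2.4, we need only consider a retyping $K$ as in case 3 of Corollary 1.4, whose notation we use. Let

$$(d,e)\in(P\Rightarrow P')_{A\kappa}\quad\text{and}\quad(d_1,e_1)\in P_{B_1\kappa}.$$

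We must show that $(d\cdot d_1,\ K_{\kappa^\circ}(e)\cdot e_1)\in P'_{B_2\kappa}$. Put

$$h=[\![\Lambda\vec X.\,w\,\vec C\,K_1]\!]_{\kappa^\circ}[w\mapsto e,\ y\mapsto e_1].$$

By (1.1), we have $K_{\kappa^\circ}(e)\cdot e_1=(K_2)_{\kappa^\circ}(h)$.

Let $\vec S$ be any codes for $\vec X$, and put $\kappa'=\kappa[\vec X\mapsto\vec S]$. Then $A\kappa'=A\kappa$ and $B_1\kappa'=B_1\kappa$. The first part of Lemma 2.4 and the stability of $P$ give

$$(d,\ e\cdot\vec C\kappa')\in P_{A_1\kappa'}\to P'_{A_2\kappa'},\qquad (d_1,\ (K_1)_{\kappa'^\circ}(e_1))\in P_{A_1\kappa'}.$$

Hence $(d\cdot d_1,\ h\cdot\vec S)\in P'_{A_2\kappa'}$. Since $\vec S$ was arbitrary, (2.1) yields $(d\cdot d_1,\,h)\in P'_{(\forall\vec X.A_2)\kappa}$. Stability of $P'$ under $K_2$ completes the proof. ∎

**Lemma 2.7 (Quantifiers).** *Let $\forall X.A$ be closed. Let $F$ assign to every candidate $P$ a candidate $F(P)$ with carrier $A[P^\circ/X]$. There is a candidate $\forall F$ with carrier $\forall X.A$ such that, for every code $Q$,*

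$$(d,e)\in(\forall F)_Q\iff(d\cdot P^\circ,\,e)\in F(P)_Q\ \text{ for every candidate } P.\tag{2.2}$$

*Proof.* Use (2.2) as the definition at head codes. Candidates exist by Lemma 2.5, so these relations are admissible by (R2) and (R3). Exchanging the quantifier over spines with the quantifier over $P$ proves (2.2) for all codes. Stability then follows from that of each $F(P)$. ∎

## 2.3. Interpreting types

A **candidate environment** $\xi$ assigns a candidate to each type variable. Taking carriers gives a type environment $\xi^\circ$.

**Definition 2.8.** By recursion on $A$, we define a candidate $\langle A\rangle^\xi$ with carrier $A\xi^\circ$:

$$\langle X\rangle^\xi=\xi(X),\qquad \langle A\to B\rangle^\xi=\langle A\rangle^\xi\Rightarrow\langle B\rangle^\xi,\qquad \langle\forall X.A\rangle^\xi=\forall\big(P\mapsto\langle A\rangle^{\xi[X\mapsto P]}\big).$$

By induction on $A$, this depends only on the free variables of $A$, and

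$$\langle A[C/X]\rangle^\xi=\langle A\rangle^{\xi[X\mapsto\langle C\rangle^\xi]}.$$

So taking $P=\langle C\rangle^\xi$ in (2.2) gives

$$(d,e)\in\langle\forall X.A\rangle^\xi_Q\implies(d\cdot C\xi^\circ,\,e)\in\langle A[C/X]\rangle^\xi_Q.\tag{2.3}$$

Stability deals with retypings on the right. On the left, the corresponding property holds automatically.

**Lemma 2.9.** *Let $w:A\vdash K:B$ be a retyping. For all $\xi$ and $Q$,*

$$(d,e)\in\langle A\rangle^\xi_Q\implies(K_{\xi^\circ}(d),\,e)\in\langle B\rangle^\xi_Q.$$

*Proof.* We use induction on the number of λ's in $K$, and then on its size. We follow the cases of Corollary 1.4. Case 1 follows from (2.3). Case 2 follows from (2.2) and the induction hypothesis for $K'$ at each $\xi[X\mapsto P]$, since $X$ is not free in $A$.

In case 3, we may assume that $Q$ is a head code, by treating each spine separately. If $Q$ is a box, then $\langle B\rangle^\xi_Q=\top$ and we use (R4).

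So let $Q=Q_1\to Q_2$ and $(d_1,e_1)\in\langle B_1\rangle^\xi_{Q_1}$. Put

$$h=[\![\Lambda\vec X.\,w\,\vec C\,K_1]\!]_{\xi^\circ}[w\mapsto d,\ y\mapsto d_1],$$

so that $K_{\xi^\circ}(d)\cdot d_1=(K_2)_{\xi^\circ}(h)$. Let $\vec P$ be any candidates for $\vec X$, and put $\xi'=\xi[\vec X\mapsto\vec P]$. By (2.3) and the induction hypothesis for $K_1$,

$$(d\cdot\vec C\xi'^\circ,\ e)\in\langle A_1\rangle^{\xi'}_{Q_1}\to\langle A_2\rangle^{\xi'}_{Q_2},\qquad((K_1)_{\xi'^\circ}(d_1),\ e_1)\in\langle A_1\rangle^{\xi'}_{Q_1}.$$

Hence $(h\cdot\vec P^\circ,\ e\cdot e_1)\in\langle A_2\rangle^{\xi'}_{Q_2}$. By (2.2), we get $(h,\,e\cdot e_1)\in\langle\forall\vec X.A_2\rangle^\xi_{Q_2}$. The induction hypothesis for $K_2$ now gives $(K_{\xi^\circ}(d)\cdot d_1,\ e\cdot e_1)\in\langle B_2\rangle^\xi_{Q_2}$, as required. ∎

## 2.4. The diagonal

Here we use the boxes. When the same type stands on both sides, a quantifier over candidates and a quantifier over codes combine to a quantifier over relations.

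**Proposition 2.10.** *Given $\xi$ and $\kappa$, let $\rho$ assign to each $X$ the relation $\xi(X)_{\kappa(X)}$ between $\xi(X)^\circ$ and $\kappa(X)^\circ$. Then for every type $A$,*

$$\langle A\rangle^\xi_{A\kappa}=A[\rho].$$

*Proof.* We use induction on $A$, for all $\xi$ and $\kappa$. The cases of variables and arrows hold by definition and the induction hypothesis.

By (2.1) and (2.2), a pair $(d,e)$ lies in $\langle\forall X.A\rangle^\xi_{(\forall X.A)\kappa}$ if and only if, for all candidates $P$ and all codes $S$,

$$(d\cdot P^\circ,\ e\cdot S^\circ)\in\langle A\rangle^{\xi[X\mapsto P]}_{A(\kappa[X\mapsto S])}.$$

By the induction hypothesis, the relation on the right is $A[\rho,X\mapsto P_S]$. Every triple $(P^\circ,S^\circ,P_S)$ consists of two closed types and an admissible relation between them. Conversely, every such triple $(C,C',R)$ arises, from $P=\widehat R$ and $S=\ulcorner C'\urcorner$. So the condition says exactly that $(d,e)\in(\forall X.A)[\rho]$. ∎

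# Chapter 3. The erasure theorem

In this chapter, we show that any two typings of one untyped program are related. We then apply identity extension.

## 3.1. Related terms

**Definition 3.1.** Let $\Gamma\vdash M:A$ and $\Delta\vdash N:B$, where $\Gamma$ and $\Delta$ declare the same variables, possibly with different types. We write $M\sim N$ if, for all $\xi,\kappa,\gamma,\delta$ such that

$$(\gamma(x),\delta(x))\in\langle\Gamma(x)\rangle^\xi_{\Delta(x)\kappa}\quad\text{for all } x,\tag{3.1}$$

we have $([\![M]\!]_{\xi^\circ}\gamma,\ [\![N]\!]_{\kappa^\circ}\delta)\in\langle A\rangle^\xi_{B\kappa}$.

This relation is invariant under β-conversion of either term.

**Lemma 3.2.** *The following hold whenever the terms involved are well typed.*

1. *$x\sim x$.*
2. *If $M\sim N$ and $M'\sim N'$, then $M\,M'\sim N\,N'$.*
3. *If $M\sim N$ in the contexts $\Gamma,x:A_1$ and $\Delta,x:B_1$, then $\lambda x{:}A_1.M\sim\lambda x{:}B_1.N$.*
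4. *If $M\sim N$, then $M\,C\sim N$ and $\Lambda X.M\sim N$.*
5. *If $M\sim N$, then $M\sim N\,C$ and $M\sim\Lambda X.N$.*
6. *If $M\sim N$ and $K$ is a retyping, then $K[M/w]\sim N$ and $M\sim K[N/w]$.*

*Proof.* Part 1 is (3.1). Parts 2 and 3 follow from the equation

$$\langle A_1\to A_2\rangle^\xi_{(B_1\to B_2)\kappa}=\langle A_1\rangle^\xi_{B_1\kappa}\to\langle A_2\rangle^\xi_{B_2\kappa}.$$

In part 4, type application is (2.3). For type abstraction, $X$ is not free in $\Gamma$, so (3.1) also holds for each $\xi[X\mapsto P]$. We apply the hypothesis to these environments and conclude by (2.2).

In part 5, type application is (2.1) with $S=C\kappa$. For type abstraction, $X$ is not free in $\Delta$, so (3.1) also holds for each $\kappa[X\mapsto S]$. We apply the hypothesis to these environments and conclude by (2.1).

Part 6 follows from (1.1), using Lemma 2.9 on the left and stability of $\langle A\rangle^\xi$ on the right. ∎

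**Proposition 3.3.** *Let $\Gamma\vdash M:A$ and $\Delta\vdash N:B$ be β-normal, where $\Gamma$ and $\Delta$ declare the same variables. If $|M|$ and $|N|$ η-reduce to a common term $t$, then $M\sim N$.*

*Proof.* The term $t$ is β-normal by Lemma 1.1. We use induction on $t$.

Suppose that $t=\lambda x.t_0$. By Lemma 1.1, the outermost λ survives in both reductions. So $M=\Lambda\vec X.\lambda x{:}A_1.M_0$ and $N=\Lambda\vec Y.\lambda x{:}B_1.N_0$, where $|M_0|$ and $|N_0|$ η-reduce to $t_0$. By induction $M_0\sim N_0$, and parts 3–5 of Lemma 3.2 give $M\sim N$.

Suppose that $t=x\,t_1\cdots t_n$. By Lemma 1.3,

$$M=_\beta K[\Lambda\vec X.H/v],\qquad N=_\beta K'[\Lambda\vec Y.H'/v],$$

where $K$ and $K'$ are retypings and

$$H=x\,\vec C_1\,M_1\cdots\vec C_n\,M_n,\qquad H'=x\,\vec C'_1\,N_1\cdots\vec C'_n\,N_n.$$

The erasures of $M_i$ and $N_i$ η-reduce to $t_i$, so $M_i\sim N_i$ by induction. Parts 1, 2, 4 and 5 of Lemma 3.2 give $H\sim H'$, and then $\Lambda\vec X.H\sim\Lambda\vec Y.H'$. Part 6 gives $M\sim N$. ∎

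## 3.2. Equality in parametric models

**Theorem 3.4.** *Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$, with $|M|=_{\beta\eta}|N|$. In every parametric model, $[\![M]\!]_\theta\gamma=[\![N]\!]_\theta\gamma$ for all $\theta$ and $\gamma$.*

*Proof.* Replacing $M$ and $N$ by their β-normal forms changes neither their values nor the βη-classes of their erasures. By confluence and Lemma 1.1, the erasures then have a common η-reduct. So $M\sim N$ by Proposition 3.3.

Given $\theta$, let $\kappa(X)=\ulcorner\theta(X)\urcorner$, and let $\xi(X)=\widehat R$ where $R$ is the equality on $D(\theta(X))$. Then $\xi^\circ=\kappa^\circ=\theta$. By Proposition 2.10, for every type $B$,

$$\langle B\rangle^\xi_{B\kappa}=B[\mathrm{eq}_\theta].$$

By identity extension, this is the equality on $D(B\theta)$. Taking $B=\Gamma(x)$ shows that (3.1) holds with $\delta=\gamma$. Taking $B=A$ turns the conclusion of $M\sim N$ into the desired equation. ∎

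In particular, the meaning of an untyped program in a parametric model depends only on its typing judgement, and not on the derivation. The theorem also covers extensions of System F by constants that the model interprets, since these can be treated as free variables.

## 3.3. The predicative calculus

Type theories with a hierarchy of universes contain the stratified version of System F [Lei91]. Here each type variable and each constant has a level in $\mathbb N$, and

$$\mathrm{lv}(A\to B)=\max(\mathrm{lv}\,A,\ \mathrm{lv}\,B),\qquad \mathrm{lv}(\forall X.A)=\max(\mathrm{lv}\,X+1,\ \mathrm{lv}\,A).$$

A variable may only be replaced by a type of at most its own level. We impose this restriction on type application, on instantiation maps, on environments, and on the types $C,C'$ in the clause for $(\forall X.A)[\rho]$. We assume that there is a constant of level 0.

**Theorem 3.5.** *Theorem 3.4 holds for stratified System F and its parametric models.*

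*Proof.* Give a code $S$ the level of $S^\circ$, and a candidate $P$ the level of $P^\circ$. Impose the same restriction wherever a code or a candidate is assigned to a variable: in environments, in spines, and in (2.1) and (2.2). A candidate still has a relation at every code, of any level.

The proofs then apply unchanged, for the following reasons.

- Substitution does not raise levels. So β-reduction preserves typing, and the instances used in (2.3) and in Lemmas 2.4 and 3.2 are permitted.
- The only new type applications in Lemma 1.3 instantiate each variable with itself.
- The constant of level 0 provides a box and a candidate permitted for every variable. So spines exist, and the intersections we form are over non-empty families.
- In Proposition 2.10, $\widehat R$ and $\ulcorner C'\urcorner$ have the levels of $C$ and $C'$. ∎

**Example 3.6.** Take as constants of level $\ell$ the sets in the $\ell$-th Grothendieck universe. Interpret $\to$ by all functions, and $\forall$ by all families that preserve all relations. This is the construction of [Rey83], which is well-founded for stratified types. Theorem 3.5 says that in this model no relation-preserving family, however it was obtained, distinguishes two terms of the same type with the same erasure.

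# Chapter 4. Consequences and limits

In this chapter, we return to the impredicative calculus. We prove Theorem B, complete the proof of Theorem A, and describe what our results leave open.

## 4.1. Untyped realizers

Fix a parametric model. For every closed type $C$ and every $d\in D(C)$, take infinitely many term variables of type $C$, called **names** of $d$. A **ground term** is a typed term whose free term variables are names, and which has no free type variables other than constants. Its **value** is its interpretation when each constant stands for itself and each name for the element it names.

Let $L$ be the set of βη-classes of untyped terms over the names, with its usual application. For $t\in L$ and $d\in D(C)$, write $t\Vdash_C d$ if some ground term of type $C$ has erasure in $t$ and value $d$. Put

$$E_C=\{(t,u)\mid t\Vdash_C d\text{ and }u\Vdash_C d\text{ for some }d\}.$$

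The following is the precise form of Theorem B.

**Theorem 4.1.**

1. *$E_C$ is a partial equivalence relation, and $\Vdash_C$ induces a bijection from its classes to $D(C)$.*
2. *If $t\Vdash_{C\to C'}f$ and $u\Vdash_C d$, then $t\,u\Vdash_{C'}f\cdot d$. If $t\Vdash_{\forall X.A}d$, then $t\Vdash_{A[C/X]}d\cdot C$ for every closed $C$.*
3. *If $\Gamma\vdash M:A$ and $t_x\Vdash_{\Gamma(x)\theta}\gamma(x)$ for all $x$, then $|M|[\vec t/\vec x]\Vdash_{A\theta}[\![M]\!]_\theta\gamma$.*
4. *If $D(C)$ is non-empty, then $E_{C\to C'}=\{(t,u)\mid (t\,s,\,u\,s')\in E_{C'}\text{ for all }(s,s')\in E_C\}$.*
5. *If there are infinitely many type constants, then $E_{\forall X.A}=\bigcap_C E_{A[C/X]}$, where $C$ ranges over closed types.*

*Proof.* (1) By Theorem 3.4, each $t$ realizes at most one element of $D(C)$. Every element is realized by its names.

(2) Apply one ground term to the other, or to the type $C$.

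(3) Choose ground terms $\vec N$ that witness the hypotheses, and let $\vec X$ list the free type variables of the judgement. The ground term $(\Lambda\vec X.\lambda\vec x.M)\,\theta(\vec X)\,\vec N$ witnesses the conclusion.

(4) The inclusion from left to right follows from (2). Let $(t,u)$ lie in the right-hand side. Choose a name $c$ of type $C$ that is not free in a chosen representative of $t$. Then $t\,c$ is the class of $|M|$ for some ground term $M$ of type $C'$. The erasure of $\lambda c{:}C.M$ is βη-equal to $\lambda c.\,t\,c$, and hence to $t$. So $t$ realizes some $f\in D(C\to C')$. In the same way, $u$ realizes some $g$.

Applying $t$ and $u$ to a name of $d$ shows, by (1) and (2), that $f\cdot d=g\cdot d$ for every $d$. By Lemma 1.8, $f=g$.

(5) Again one inclusion follows from (2). Let $(t,u)$ lie in the intersection. Then $t$ contains the erasure of a typed term, so it has a βη-normal form. Choose a constant $o$ that occurs neither in $A$ nor in the types of the finitely many names in this normal form.

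There is a ground term $M$ of type $A[o/X]$ with erasure in $t$, and we may take it β-normal. By Lemma 1.1, its free term variables are the names in the normal form of $t$. So $o$ does not occur in their types, and $\Lambda X.M[X/o]$ is a ground term of type $\forall X.A$. Hence $t$ realizes some $d\in D(\forall X.A)$. In the same way, $u$ realizes some $e$.

By (1) and (2), $d\cdot C=e\cdot C$ for every $C$. By Lemma 1.8, $d=e$. ∎

## 4.2. The converse

**Theorem 4.2.** *There is a parametric model in which two terms $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$ have the same interpretation only if $|M|=_{\beta\eta}|N|$.*

*Proof.* **The model.** Take one type constant, and variables $z_0,z_1,\ldots$ of type $\bot=\forall X.X$. Let $D(C)$ be the set of βη-classes of erasures of terms of type $C$ whose only free variables are the $z_i$. Application is untyped application, and the instantiation maps are inclusions. Let $[\![M]\!]_\theta\gamma$ be the class of $|M|$ with $\gamma$ substituted. This satisfies Definition 1.5.

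We have $D(\bot)\subseteq D(C)$ for every $C$. Moreover, if $n\in D(\bot)$ and $d\in D(C)$, then $n\,d\in D(\bot)$, as we see by instantiating $n$ at $C\to\bot$.

**The relations.** Call $R\subseteq D(C)\times D(C')$ admissible if

$$\{(n,n)\mid n\in D(\bot)\}\ \subseteq\ R\ \subseteq\ \{(d,d)\mid d\in D(C)\cap D(C')\}.$$

Equality is admissible, and (R2) is clear. Instantiation maps and retyping maps are inclusions, which gives (R3) and (R4).

For the rest of (R1), let $R$ and $R'$ be admissible. If $n\in D(\bot)$ and $(d,d)\in R$, then $(n\,d,\,n\,d)\in R'$. So $(n,n)\in R\to R'$. If $(f,g)\in R\to R'$, choose $z_i$ not free in chosen representatives of $f$ and $g$. Since $(z_i,z_i)\in R$, we get $f\,z_i=g\,z_i$, and so $f=g$ by η.

**Identity extension.** For a closed type $C$, let $C[\mathrm{eq}]$ be its relation when the constant is interpreted by equality. This relation is admissible, so it is contained in the equality on $D(C)$. Each $(z_i,z_i)$ lies in $\bot[\mathrm{eq}]$. So Lemma 1.8(2), applied to a term representing $d\in D(C)$, gives $(d,d)\in C[\mathrm{eq}]$. Thus $C[\mathrm{eq}]$ is the equality.

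For general $A$ and $\theta$, Lemma 1.8(1) now shows that $A[\mathrm{eq}_\theta]=(A\theta)[\mathrm{eq}]$, which is the equality as well.

**Separation.** Let $\gamma$ send the variables of $\Gamma$ to distinct $z_i$. Then $[\![M]\!]_\theta\gamma=[\![N]\!]_\theta\gamma$ says that $|M|=_{\beta\eta}|N|$, after renaming the free variables. ∎

Theorems 3.4 and 4.2 together prove Theorem A. Since erasures of typed terms normalize, it is decidable whether an equation holds in all parametric models.

**Remark 4.3.** The converse depends on allowing models that are not full. In a full model, the equation $f\,Y\,x=f\,Y\,x'$ holds for all $f:\forall X.X\to Y$ and $x,x':Y$, as one sees from the relation $\{(x,x')\}$. Its two sides have different erasures.

## 4.3. Limits

Our results concern quantification over types. For quantification over type operators, the analogous statement can fail in a theory with relational parametricity.

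**Example 4.4.** Let $B$ be a type, let $\mathrm{id}=\lambda x{:}B.x$, and consider a variable

$$f:\forall(F:\mathcal U\to\mathcal U).\ (B\to F\,B)\to(F\,B\to B)\to B\to B.$$

The terms $f\,(\lambda X.X)\,\mathrm{id}\,\mathrm{id}$ and $f\,(\lambda X.B)\,\mathrm{id}\,\mathrm{id}$ have the same type and the same erasure.

Now assume univalence. Let $B$ be the booleans, and let $p:B=B$ correspond to negation. Put $f\,F\,i\,o=o\circ\mathrm{transport}^F(p)\circ i$. Then the first term equals negation and the second equals the identity. The type theory of Cavallo and Harper [CH21] has both univalence and internal parametricity, and it therefore proves these two terms different.

ParamDTT has uniqueness of identity proofs, so this example does not apply to it. Whether the bridge/path model validates erasure of parametric type arguments remains open. That model interprets types as presheaves and relations as bridges, and we have not shown that it meets Definition 1.7.

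Finally, Definition 2.8 quantifies over candidates, which are families of relations indexed by all codes. System $\mathcal R$ and the Plotkin–Abadi logic quantify only over relations between two given types. So our proof does not directly give a derivation in either of them. It does show that no parametric model in the sense of Definition 1.7, and in particular no full one, can refute the conjecture.
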